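# A Short Proof of the Gaussian Pathwidth Bounds for Sparse Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaspers proved in 2026 that $n$-vertex graphs of maximum degree 3 have pathwidth, cutwidth and bisection width at most $c_3n+o(n)$, where $c_3=\frac3{4\pi}\arccos\frac56\approx0.1398$. We give a short proof whose only probabilistic tools are the random-hyperplane formula and McDiarmid's inequality. The key observation is that cutwidth is small as soon as some vertex set can be turned into its complement, one vertex at a time, through small cuts. Hence only the signs of the Gaussian labels matter.

With Slepian's inequality added, the same construction of labels gives his bounds for maximum degree 4 and for all graphs, without the simplex theorem or computer certificates. It also lowers the bound for graphs with $m$ edges from $\frac7{48}m+o(n)$ to $0.135m+o(n)$.

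## 1 Introduction

How much Gaussian analysis does it take to bound the pathwidth of a cubic graph? Fomin and Høie [FH06] derived the bound $\frac n6+o(n)$ from the bisection theorem of Monien and Preis [MP06]. Gaspers [Gas26] lowered the coefficient to
$$c_3=\frac3{4\pi}\arccos\frac56\approx0.13982$$
by sweeping a threshold through correlated Gaussian labels. His proof controls the joint distribution of four labels at every threshold. We show that the probability that two labels have opposite signs is enough.

### 1.1 Width bounds

We write pw, cw and bw for pathwidth, cutwidth and bisection width. A graph has $n$ vertices and $m$ edges, and $n_d$ of its vertices have degree $d$.

The *ideal 4-star* of [Gas26] is the centered Gaussian vector $(Y_0^*,\dots,Y_4^*)$ with unit variances in which $Y_0^*$ has correlation $\frac{\sqrt3}2$ with every other coordinate, and all remaining correlations are $\frac23$. Put
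$$F_4=\sup_{t\in\mathbb R}\ \mathbb P\Bigl(Y_0^*>t\ge\min_{1\le i\le4}Y_i^*\Bigr).$$
Its value is about $0.24577$ [Gas26]. The following is Theorem 1.1 together with Corollary 1.2 of that paper.

**Theorem 1.1 (bounded degree).**

(a) *If $\Delta(G)\le3$, then $\operatorname{pw}(G)$, $\operatorname{cw}(G)$ and $\operatorname{bw}(G)$ are at most $c_3n+o(n)$.*

(b) *If $\Delta(G)\le4$, then $\operatorname{pw}(G)\le F_4n+o(n)$.*

For unrestricted degrees we obtain slightly more than [Gas26, Theorem 1.3 and Corollary 1.4].

**Theorem 1.2 (all graphs).** *Every graph satisfies $\operatorname{pw}(G)\le\sum_{d\ge3}b_dn_d+o(n)$, where*
$$(b_3,\dots,b_7)=(0.15,\ 0.25,\ 0.336,\ 0.405,\ 0.461),\qquad b_d=1-\frac{4.4}{d+1}\quad(d\ge8).$$

**Corollary 1.3 (edges).** *Every graph satisfies $\operatorname{pw}(G)\le0.135\,m+o(n)$.*

No coefficient exceeds its earlier counterpart:

| | $d=3$ | $d=4$ | $d=5$ | $d=6$ | $7\le d\le10$ | $d\ge11$ | per edge |
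|---|---|---|---|---|---|---|---|
| [Gas26] | $\frac5{32}$ | $\frac14$ | $\frac{11}{32}$ | $\frac7{16}$ | $1-\frac{111/28}{d+1}$ | $1-\frac4{d+1}$ | $\frac7{48}$ |
| here | $0.15$ | $0.25$ | $0.336$ | $0.405$ | $<1-\frac{4.3}{d+1}$ | $1-\frac{4.4}{d+1}$ | $0.135$ |

In particular the coefficient $\frac7{16}$ can be lowered, which answers a question in the conclusion of [Gas26].

### 1.2 Evidence and verification

No result of [Gas26] is used. Its proof of Theorem 1.1(a) needs the simplex theorem for three Gaussian variables, an analysis of the ideal star as a function of the threshold, and a deformation of correlation matrices governed by Plackett's identity. Ours needs none of these, and it ends with Section 5.

For larger degrees, the simplex theorem for four and five variables and the certificate over 46 vertex types are replaced by Slepian's inequality and six values of an explicit formula.

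We prove the width bounds only. The algorithms and the additional coefficient sequences of [Gas26] are not reproved, and our proofs have not been formalized.

### 1.3 Related work

*Gaussian methods.* Local Gaussian labels on arbitrary graphs and the threshold sweep come from [Gas26], which builds on Gaussian waves [CGHV15, Lyo17]. Lichev and Mitsche [LM23] found the constant $c_3$ for bisections of random cubic graphs by moving vertices with two neighbors across the sign cut. Lemma 5.2 combines their move with the idea of the connector in [Gas26].

Square roots of non-backtracking walk probabilities are used on graphs of large girth by Banks and Trevisan [BT19]. Lemma 4.1(b), which lets us ignore the girth, is the usual monotonicity of the Hellinger affinity, used much as in Herz's majorization principle [Her70]. The update in Lemma 5.3 is coordinate ascent for a semidefinite program, as in [WCK17]. We recall an unpublished use of Gaussian edge labels on cubic graphs, with constant about $0.1404$. We cannot give a reference for it, and we claim no priority for labeling edges.

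*Width parameters.* The second step of Lemma 5.1 is the monotonicity argument of Bienstock and Seymour [BS91]. The lemma as a whole is close to the duality theorems of [BRST91, FT03]. The reductions in Section 6.4 follow [FGSS09, KMRR09, EM15].

## 2 Technical overview

Let $G$ be cubic. We give each vertex a label that is linear in a standard Gaussian vector $Z$, and let $S$ be the set of vertices with positive label. Then we remove from $S$ every vertex with exactly two neighbors outside $S$.

The expected cut of the trimmed set is bounded by two terms. The first counts paths of length two whose ends have opposite signs. There are $3n$ such paths, and their ends have average correlation at least about $\frac56$, so this term is at most about $c_3n$. The second counts vertices that disagree with all three neighbors. It becomes negligible once the labels are *aligned*, meaning that a typical label is nearly proportional to the sum of the three neighboring labels.

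To get an ordering, we negate the coordinates of $Z$ one at a time. The distribution of $Z$ never changes, so the cut stays small throughout. At the end $S$ has become its complement, and a short deterministic switch turns the final trimmed set into the complement of the first one. Submodularity converts this walk into an ordering of the same width.

## 3 Preliminaries

Graphs are finite and simple. We write $V=V(G)$ and $\overline X=V\setminus X$, and $B_r(v)$ is the ball of radius $r$ around $v$. A remainder $o(n)$ means that for every $\varepsilon>0$ the bound holds with remainder $\varepsilon n+C_\varepsilon$ for all graphs of the class.

Let $e(X)$ be the number of edges with exactly one end in $X$. Then
$$e(\overline X)=e(X),\qquad e(X\cap X')+e(X\cup X')\le e(X)+e(X').\tag{3.1}$$
The cutwidth is the minimum, over orderings $v_1,\dots,v_n$ of $V$, of $\max_ie(\{v_1,\dots,v_i\})$. Clearly $\operatorname{bw}\le\operatorname{cw}$. Also $\operatorname{pw}\le\operatorname{cw}$: let the $i$th bag consist of $v_i$ and the later vertices with a neighbor in $\{v_1,\dots,v_i\}$.

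For $d\in\{3,4\}$, a graph with $\Delta\le d$ is a subgraph of a $d$-regular graph with $n+O(1)$ vertices. Indeed, add edges until the vertices of degree less than $d$ form a clique, so that at most $d$ of them remain. For $d=3$, supply each missing edge from a new copy of $K_4$ with one edge subdivided. For $d=4$, the number of missing edges is even, and we supply them in pairs from new copies of $K_5$ minus an edge. Hence in Theorem 1.1 we may assume that $G$ is regular.

Throughout, $Z\in\mathbb R^V$ has independent standard normal coordinates, and $\Phi$ is the standard normal distribution function. We use three classical facts, the third only in Section 6.

**(P1) Random hyperplanes** [GW95]. If $x,y\ne0$ form the angle $\theta$, then $\langle x,Z\rangle$ and $\langle y,Z\rangle$ have opposite signs with probability $\theta/\pi$.

**(P2) McDiarmid's inequality** [McD89]. If changing one coordinate of $Z$ changes $f(Z)$ by at most $c$, then $\mathbb P(|f-\mathbb Ef|\ge\varepsilon n)\le2\exp(-2\varepsilon^2n/c^2)$.

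**(P3) Slepian's inequality** [Sle62]. If $Y,Y^*$ are centered Gaussian vectors with unit variances and $\mathbb EY_iY_j\ge\mathbb EY_i^*Y_j^*$ for all $i,j$, then $\mathbb P(\min_iY_i>t)\ge\mathbb P(\min_iY_i^*>t)$ for every $t$.

## 4 Gaussian labels and edge correlations

This section constructs the labels. A label has the form $\langle x,Z\rangle$ for a unit vector $x$, so the correlation of two labels is the inner product of their vectors. We take $x=\sqrt p$, the coordinatewise square root of a probability vector $p$ on $V$.

**Lemma 4.1 (square roots).** *Let $p,p',p_1,\dots,p_d$ be probability vectors on $V$, and let $\alpha,\beta$ be probability vectors on $\{1,\dots,d\}$. Then*

(a) $\|\sqrt p-\sqrt{p'}\|^2\le\|p-p'\|_1$;

(b) $\bigl\langle\sqrt{\sum_j\alpha_jp_j},\sqrt{\sum_j\beta_jp_j}\bigr\rangle\ge\sum_j\sqrt{\alpha_j\beta_j}$.

*Proof.* Part (a) follows from $(\sqrt a-\sqrt b)^2\le|a-b|$. For (b), Cauchy–Schwarz shows that each coordinate $w$ contributes at least $\sum_j\sqrt{\alpha_j\beta_j}\,p_j(w)$. Now sum over $w$. ∎

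Fix an integer $R\ge1$. For adjacent $u,v$, consider the random walk that moves from $u$ to $v$ at time 1 and then always moves to a uniformly random neighbor other than the one it came from. At a leaf it turns back. Let $p_{uv}$ be the distribution of its position at a uniformly random time in $\{1,\dots,R\}$. It is supported on $B_R(u)\cap B_R(v)$. If $d(v)\ge2$, then
$$\Bigl\|\,p_{uv}-\frac1{d(v)-1}\sum_{w\in N(v)\setminus\{u\}}p_{vw}\Bigr\|_1\le\frac2R,\tag{4.1}$$
because the average in (4.1) describes the same walk at a uniformly random time in $\{2,\dots,R+1\}$. In a $d$-regular graph we put
$$x_v=\sqrt{\frac1d\sum_{w\in N(v)}p_{vw}}\,.\tag{4.2}$$

**Lemma 4.2 (edge correlations).** *In a cubic graph, every edge $uv$ satisfies $\langle x_u,x_v\rangle\ge\frac{2\sqrt2}3-2\sqrt{2/R}$.*

*Proof.* By (4.1) and Lemma 4.1(a), the vectors $x_u$ and $x_v$ are within distance $\sqrt{2/R}$ of
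$$\sqrt{\tfrac13p_{uv}+\tfrac23p_{vu}}\qquad\text{and}\qquad\sqrt{\tfrac23p_{uv}+\tfrac13p_{vu}},$$
respectively. By Lemma 4.1(b), these two unit vectors have inner product at least $2\sqrt{2/9}$. ∎

## 5 Flipping the signs: maximum degree 3

This section proves Theorem 1.1(a). The first three subsections are deterministic.

### 5.1 From a set to its complement

Call two subsets of $V$ *$k$-linked* if they are the ends of a sequence of sets $X$ with $e(X)\le k$ in which consecutive sets differ in at most one vertex.

**Lemma 5.1 (complements).** *If some set is $k$-linked to its complement, then $\operatorname{cw}(G)\le k$.*

*Proof.* *Step 1: $\emptyset$ and $V$ are $k$-linked.* Let $\mathcal C$ be the class of all sets that are $k$-linked to the given set. Complementing every set of a sequence shows that $\mathcal C$ is closed under complements. Choose $A\in\mathcal C$ with $e(A)$ minimum, and a sequence $A=X_0,\dots,X_N=\overline A$ that links $A$ to $\overline A$.

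We claim that $A\cap X_i$ and $A\cup X_i$ lie in $\mathcal C$ for all $i$. This is clear for $i=0$. In the step from $i-1$ to $i$, one of these two sets does not change. It therefore lies in $\mathcal C$, and its cut is at least $e(A)$. By (3.1), the other set has cut at most $e(X_i)\le k$. It has changed in at most one vertex, so it also lies in $\mathcal C$. For $i=N$ the claim gives $\emptyset,V\in\mathcal C$.

*Step 2: monotonicity.* By Step 1, for some $N$ there is a sequence $\emptyset=X_0,\dots,X_N=V$ with $e(X_i)\le k$ and $|X_i\setminus X_{i-1}|\le1$ for all $i$. Choose such a sequence with $\sum_ie(X_i)$ minimum and, subject to this, with $\sum_i|X_i|$ minimum.

Suppose that $X_{i-1}\not\subseteq X_i$, so that $1<i<N$. The condition on set differences survives if we replace $X_i$ by $X_{i-1}\cup X_i$, and also if we replace $X_{i-1}$ by $X_{i-1}\cap X_i$. The first replacement and minimality give $e(X_{i-1}\cup X_i)\ge e(X_i)$. By (3.1), $e(X_{i-1}\cap X_i)\le e(X_{i-1})$, so the second replacement contradicts minimality.

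Hence the sets form a chain that grows by at most one vertex at a time. They are the prefixes of the required ordering. ∎

### 5.2 The switch

Let $G$ be cubic and $S\subseteq V$. Let $T$ be the set of vertices with exactly two neighbors on the other side of the cut $(S,\overline S)$, and put
$$S^\circ=S\setminus T,\qquad g(S)=e(S)-|T\cap S|.$$
The sets $S$ and $\overline S$ have the same $T$. So $g(\overline S)=e(S)-|T\setminus S|$, and the complement of $(\overline S)^\circ$ is $S\cup T$.

**Lemma 5.2 (switch).** *We have $e(S^\circ)\le g(S)$. Moreover, $S^\circ$ is $k$-linked to the complement of $(\overline S)^\circ$ for $k=\max\{g(S),g(\overline S)\}+5$.*

*Proof.* Let $H$ be the graph on $T$ whose edges are the cut edges with both ends in $T$. Moving a set $I\subseteq T$ across the cut removes $2|I|-2|E(H[I])|$ cut edges and creates at most $|I|$. Thus
$$e(S\triangle I)\le e(S)-|I|+2|E(H[I])|.\tag{5.1}$$
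Taking $I=T\cap S$ proves the first claim.

The components of $H$ are paths and cycles that alternate between $S$ and $\overline S$. Add the vertices of $T$ to $S\setminus T$ one component after another, each in its path or cycle order. Begin with the components that have more vertices outside $S$ than inside.

At any moment the current set is $S\triangle I$, where $I$ consists of the added vertices of $T\setminus S$ and the vertices of $T\cap S$ not yet added. An edge of $H[I]$ joins an added vertex to one not yet added, so there are at most two such edges.

Observed between components, $|I|$ first increases and afterwards never increases. It starts at $|T\cap S|$ and ends at $|T\setminus S|$. Within a component it is never more than 1 below its value at the start of that component. Hence always $|I|\ge\min\{|T\cap S|,|T\setminus S|\}-1$, and (5.1) gives the second claim. ∎

### 5.3 Aligning the labels

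A *cherry* is a vertex together with an unordered pair of its neighbors, the *ends* of the cherry. A cubic graph has $3n$ cherries. Given vectors $x_v$, write $s_v=\sum_{u\in N(v)}x_u$, and let $\theta_v$ be the angle between $x_v$ and $s_v$.

**Lemma 5.3 (aligned labels).** *For every $\varepsilon\in(0,\frac14)$ there is $r$ such that every cubic graph has nonnegative unit vectors $x_v\in\mathbb R^V$, with $x_v$ supported on $B_r(v)$, for which*

(i) $\sum_v\theta_v/\pi\le\varepsilon n$;

(ii) *the average $\rho$ of $\langle x_a,x_b\rangle$ over all cherries, with ends $a,b$, is at least $\frac56-3\varepsilon$.*

*Proof.* Start with the vectors (4.2), where $2\sqrt{2/R}\le\varepsilon$. By Lemma 4.2, the quantity
$$\mathcal E=\sum_{uv\in E(G)}\langle x_u,x_v\rangle=\frac12\sum_v\langle x_v,s_v\rangle$$
is at least $(\sqrt2-\frac32\varepsilon)n$. For unit vectors it never exceeds $\frac32n$.

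By nonnegativity, $\|s_v\|\ge1$. So replacing $x_v$ by $s_v/\|s_v\|$ increases $\mathcal E$ by
$$\|s_v\|(1-\cos\theta_v)\ge2\sin^2(\theta_v/2)\ge2(\theta_v/\pi)^2.$$
These gains add up when we update all vertices of an independent set.

If (i) fails, then $\sum_v(\theta_v/\pi)^2>\varepsilon^2n$ by Cauchy–Schwarz. Updating a suitable class of a proper 4-coloring then gains more than $\varepsilon^2n/2$. Thus (i) holds after at most $3/\varepsilon^2$ such rounds. Each round keeps the vectors nonnegative and increases the radius of the supports by at most 1, so $r=R+\lceil3/\varepsilon^2\rceil$ suffices.

Since $\mathcal E$ has not decreased, $\frac1n\sum_v\|s_v\|\ge2\mathcal E/n\ge2\sqrt2-3\varepsilon$. Expanding $\|s_v\|^2$ gives
$$3+6\rho=\frac1n\sum_v\|s_v\|^2\ge(2\sqrt2-3\varepsilon)^2\ge8-17\varepsilon,$$
which implies (ii). ∎

### 5.4 Concentration and the proof of Theorem 1.1(a)

Let $G$ be cubic, fix $\varepsilon\in(0,\frac14)$, and take the vectors of Lemma 5.3. Put $S=\{v:\langle x_v,Z\rangle>0\}$. Almost surely, replacing $Z$ by $-Z$ replaces $S$ by $\overline S$.

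*Mean.* Let $k_v$ be the number of neighbors of $v$ on the other side of the cut. Checking the values $k_v=0,1,2,3$ gives
$$g(S)+g(\overline S)=\sum_v\bigl(k_v-\mathbf 1\{k_v=2\}\bigr)=\frac12\sum_vk_v(3-k_v)+3\,\bigl|\{v:k_v=3\}\bigr|.$$
The sum $\sum_vk_v(3-k_v)$ counts the cherries whose ends lie on opposite sides. By (P1) and the concavity of $\arccos$ on $[0,1]$, its mean is at most $\frac{3n}\pi\arccos\rho$.

If $k_v=3$, then $\langle x_v,Z\rangle$ and $\langle s_v,Z\rangle$ have opposite signs, which has probability $\theta_v/\pi$. Since $S$ and $\overline S$ have the same distribution, Lemma 5.3 yields
$$\mathbb Eg(S)\le\Bigl(\frac3{4\pi}\arccos\Bigl(\frac56-3\varepsilon\Bigr)+\frac32\varepsilon\Bigr)n.\tag{5.2}$$

*Concentration.* Every ball of radius $r$ has at most $L=3\cdot2^r$ vertices, so changing one coordinate of $Z$ moves at most $L$ vertices across the cut. Each move changes $e(S)$ by at most 3, and affects membership in $T\cap S$ and in $S^\circ$ for at most 4 vertices. So $g(S)$ changes by at most $7L$, and $S^\circ$ changes in at most $4L$ vertices.

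For $0\le i\le n$, let $S_i$ be the set obtained in place of $S$ when the first $i$ coordinates of $Z$ are negated. Each $S_i$ has the distribution of $S$. Put $k=\mathbb Eg(S)+\varepsilon n$. By (P2) and a union bound, for $n$ large in terms of $\varepsilon$ there is an outcome with
$$S_n=\overline{S_0}\qquad\text{and}\qquad g(S_i)\le k\quad(0\le i\le n).$$

*Conclusion.* By Lemma 5.2, every $S_i^\circ$ has cut at most $k$. Consecutive sets $S_i^\circ$ differ in at most $4L$ vertices, so $S_n^\circ$ is $(k+12L)$-linked to $S_0^\circ$. By Lemma 5.2 again, $S_0^\circ$ is $(k+5)$-linked to the complement of $S_n^\circ$.

Lemma 5.1 gives $\operatorname{cw}(G)\le k+12L$. By (5.2), $\operatorname{cw}(G)\le c_3n+o(n)$, since $\varepsilon$ was arbitrary. The bounds on pathwidth and bisection width follow from Section 3. ∎

## 6 The sweep: maximum degree 4 and all graphs

This section proves Theorems 1.1(b) and 1.2 and does not use Section 5. Here we do sweep a threshold. Lemma 4.1(b) bounds the correlations of *all* pairs of labels around a vertex, so Slepian's inequality applies directly.

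### 6.1 Two lemmas

**Lemma 6.1 (interval sweep).** *Fix $r$, and let $\Delta(G)\le8$. Give each vertex $v$ a random interval $I_v=[\ell_v,h_v]$ whose ends have continuous distributions and depend only on the coordinates of $Z$ in $B_r(v)$. If the intervals of adjacent vertices always meet, then*
$$\operatorname{pw}(G)\le\sup_t\sum_v\mathbb P(t\in I_v)+o(n),$$
*where the remainder depends only on $n$ and $r$.*

*Proof.* The sets $\{v:t\in I_v\}$, in increasing order of $t$, form a path decomposition. The bag at $t$ has size $|\{v:\ell_v\le t\}|-|\{v:h_v<t\}|$.

Each of these two counts is nondecreasing in $t$, and its mean rises continuously from $0$ to $n$. For each count choose $n-1$ thresholds at which its mean is $1,\dots,n-1$. One coordinate of $Z$ affects a bounded number of intervals. So by (P2), for fixed $\varepsilon>0$ and large $n$, some outcome has both counts within $\varepsilon n$ of their means at all their chosen thresholds. By monotonicity they are then within $\varepsilon n+1$ of their means at every $t$. ∎

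**Lemma 6.2 (comparison).** *Let $p_1,\dots,p_d$ and $q_1,\dots,q_s$ be probability vectors on $V$. Suppose that $\|q_i-\sum_j\alpha_{ij}p_j\|_1\le2/R$, where $\alpha_{ij}\ge0$ and $\sum_j\alpha_{ij}=1$. Put*
$$Y_i=\langle\sqrt{q_i},Z\rangle,\qquad Y_i^*=\sum_j\sqrt{\alpha_{ij}}\,\xi_j,$$
*with independent standard normal $\xi_j$. Then for every $t$,*
$$\mathbb P(\min_iY_i>t)\ge\mathbb P(\min_iY_i^*>t)-3sR^{-1/3}.$$
*The same holds for the events $\max_iY_i<t$ and $\max_iY_i^*<t$.*

*Proof.* Let $\hat Y_i=\langle\sqrt{\sum_j\alpha_{ij}p_j},Z\rangle$. By Lemma 4.1(b) and (P3), $\mathbb P(\min_i\hat Y_i>t)\ge\mathbb P(\min_iY_i^*>t)$.

By Lemma 4.1(a), $\operatorname{Var}(Y_i-\hat Y_i)\le2/R$. Put $\eta=R^{-1/3}$. The event $Y_i\le t<\hat Y_i$ requires $Y_i\in[t-\eta,t]$ or $|Y_i-\hat Y_i|>\eta$. By Chebyshev's inequality its probability is at most $\eta+2/(R\eta^2)=3\eta$. Sum over $i$. The statement about maxima follows by negating all variables. ∎

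### 6.2 Proof of Theorem 1.1(b)

Let $G$ be 4-regular. Take $Y_v=\langle x_v,Z\rangle$ with $x_v$ from (4.2), and put $I_v=[\min_{u\in N[v]}Y_u,\ Y_v]$. For an edge $uv$, both intervals contain $\min\{Y_u,Y_v\}$.

Let $v$ have neighbors $u_1,\dots,u_4$, and put $p_j=p_{vu_j}$. The coordinatewise square of $x_v$ is $\frac14\sum_jp_j$. By (4.1), that of $x_{u_i}$ is within $\ell_1$-distance $2/R$ of $\frac34p_i+\frac1{12}\sum_{j\ne i}p_j$. So Lemma 6.2 compares these five labels with
$$Y_0^*=\frac12\sum_j\xi_j,\qquad Y_i^*=\frac{\sqrt3}2\,\xi_i+\frac1{\sqrt{12}}\sum_{j\ne i}\xi_j.$$
Their correlations are $\frac{\sqrt3}2$ and $\frac23$, so they form the ideal 4-star. Hence
$$\mathbb P(t\in I_v)=\mathbb P(Y_v>t)-\mathbb P\Bigl(\min_{u\in N[v]}Y_u>t\Bigr)\le F_4+15R^{-1/3}.$$
Apply Lemma 6.1 and let $R\to\infty$. ∎

### 6.3 Labels on the edges

For mixed degrees we label the edges. The resulting bound at a vertex does not depend on the degrees of its neighbors, so no charging is needed.

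Let $\mu_d$ be the expected maximum of $d$ independent standard normal variables. For $d\ge2$ put
$$\sigma_d=\sqrt{\frac d{d-1}}\cdot\frac{\sqrt{d-1}-1}{\sqrt{d-1}+1},\qquad\phi_d=2\Phi(\sigma_d\mu_d)-1.$$
Note that $\phi_2=0$.

**Proposition 6.3 (maximum degree 8).** *If $\Delta(G)\le8$, then $\operatorname{pw}(G)\le\sum_{d=3}^8\phi_dn_d+o(n)$.*

*Proof.* Discard the isolated vertices. Give each edge $uv$ the label $\langle\sqrt{(p_{uv}+p_{vu})/2},Z\rangle$, and let $I_v$ be the smallest interval containing the labels of the edges at $v$. Adjacent vertices have intersecting intervals. If $d(v)=1$, then $\mathbb P(t\in I_v)=0$.

Let $v$ have neighbors $u_1,\dots,u_d$ with $d\ge2$, and put $p_j=p_{vu_j}$. By (4.1), the probability vector of the edge $vu_i$ is within $\ell_1$-distance $2/R$ of $\frac12p_i+\frac1{2(d-1)}\sum_{j\ne i}p_j$. Both parts of Lemma 6.2 together give
$$\mathbb P(t\in I_v)\le\mathbb P\bigl(\min_iY_i^*\le t\le\max_iY_i^*\bigr)+48R^{-1/3},$$
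where, with $\bar\xi=\frac1d\sum_j\xi_j$,
$$\sqrt2\,Y_i^*=\xi_i+\frac1{\sqrt{d-1}}\sum_{j\ne i}\xi_j=\frac{1+\sqrt{d-1}}{\sqrt d}\Bigl(\sqrt d\,\bar\xi+\sigma_d(\xi_i-\bar\xi)\Bigr).$$

The variable $\sqrt d\,\bar\xi$ is standard normal and independent of the differences $\xi_i-\bar\xi$. Given these differences, the event $\min_iY_i^*\le t\le\max_iY_i^*$ confines $\sqrt d\,\bar\xi$ to an interval of length $\sigma_dW$, where $W=\max_i\xi_i-\min_i\xi_i$. Among intervals of a given length, the centered one has the largest normal measure. Since $\Phi$ is concave on $[0,\infty)$ and $\mathbb EW=2\mu_d$, the probability of the event is at most
$$\mathbb E\bigl[2\Phi(\sigma_dW/2)-1\bigr]\le\phi_d.$$
Apply Lemma 6.1 and let $R\to\infty$. ∎

The values $\mu_d$ are tabulated in [Har61]. All entries below are upper bounds, and they show that $\phi_d\le b_d$ for $3\le d\le8$.

| $d$ | 3 | 4 | 5 | 6 | 7 | 8 |
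|---|---|---|---|---|---|---|
| $\sigma_d$ | 0.21014 | 0.30941 | 0.37268 | 0.41843 | 0.45388 | 0.48259 |
| $\mu_d$ | 0.84629 | 1.02938 | 1.16297 | 1.26721 | 1.35218 | 1.42361 |
| $\phi_d$ | 0.1412 | 0.2499 | 0.3353 | 0.4041 | 0.4607 | 0.5080 |

### 6.4 Proofs of Theorem 1.2 and Corollary 1.3

*Large degrees.* Put $(b_0,b_1,b_2)=(0,\,0.05,\,0.1)$ and $\psi(G)=\sum_vb_{d(v)}$. The increments $b_j-b_{j-1}$ are at least $0.05>\frac{4.4}{9\cdot10}$ for $1\le j\le8$, and they equal $\frac{4.4}{j(j+1)}$ for $j\ge9$. So deleting a vertex of maximum degree $d\ge9$ lowers $\psi$ by at least
$$b_d+d\cdot\frac{4.4}{d(d+1)}=1.$$
It lowers the pathwidth by at most 1. Delete such vertices until $\Delta\le8$ and apply Proposition 6.3. This gives $\operatorname{pw}(G)\le\psi(G)+o(n)$ for every graph.

*Small degrees.* It remains to remove the terms $b_1n_1+b_2n_2$. As long as there is a vertex of degree at most 2, delete it, and join its neighbors if it has two nonadjacent ones. No degree increases, and the final graph $G'$ is empty or has minimum degree at least 3. Hence $\psi(G')\le\sum_{d\ge3}b_dn_d(G)$. It suffices to show that $\operatorname{pw}(G)\le\operatorname{pw}(G')+O(\log n)$.

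Take an optimal path decomposition of $G'$, with one empty bag if $G'$ is empty, and undo the deletions in reverse order. The neighbors of the vertex being restored form a clique of the current graph, so some bag contains them. Attach to that bag a new bag consisting of the vertex and these neighbors. We obtain a tree decomposition of $G$ formed by the original path and by trees hanging from it, whose bags have size at most 3.

Consider a tree hanging from the bag $B$, and let $C$ be the set of vertices restored in it. Then $N(C)\subseteq C\cup B$, and $G[C]$ has treewidth at most 2. A graph of treewidth at most 2 on at most $n$ vertices has pathwidth $O(\log n)$ [Bod98]. Take such a path decomposition of $G[C]$, add $B$ to all its bags, and insert it after $B$. Doing this for every hanging tree proves Theorem 1.2.

*Edges.* We have $b_d\le0.0675\,d$ for $3\le d\le6$, and all later increments are below $0.0675$. So $\sum_{d\ge3}b_dn_d\le0.0675\cdot2m$, which proves Corollary 1.3. ∎

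## 7 Conclusion and open problems

The constant $c_3$ needs only one threshold and only pairwise correlations. Submodularity does the rest.

*The constant for maximum degree 3.* Gaspers conjectures that cubic graphs have pathwidth at most about $0.1322n$. Our count moves half of the vertices of $T$ on average, whereas (5.1) allows any independent set of $H$. Can the gain from a maximum independent set be bounded from below on all cubic graphs?

*Maximum degree 4.* Lemma 5.1 holds for all graphs, but Lemma 5.2 relies on $H$ having maximum degree 2. Is there a switch for 4-regular graphs that lowers $F_4$?
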